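# The linking form of the Goette–Kerin–Shankar manifolds by a lens space computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goette, Kerin and Shankar computed the linking forms of their non-negatively curved 7-manifolds $M_{a,b}$. They deduced that infinitely many of these are not homotopy equivalent to an $S^3$-bundle over $S^4$. We give a short proof of both results from the definition of $M_{a,b}$. The manifold is a union of two pieces along $S^3/Q\times S^3$, where $Q$ is the quaternion group. A power map of $S^3$ gives an explicit "meridian" for each piece. The linking form is then read off as for a three-dimensional lens space.

## 1. Introduction

Let $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$ be triples of integers congruent to $1$ mod $4$, with

$$\gcd(a_1,a_2\pm a_3)=\gcd(b_1,b_2\pm b_3)=1. \tag{1}$$

Put

$$a_0=\frac{a_2^2-a_3^2}{8},\qquad b_0=\frac{b_2^2-b_3^2}{8},\qquad n=a_1^2b_0-a_0b_1^2 .$$

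By (1), $\gcd(a_1^2,a_0)=\gcd(b_1^2,b_0)=1$.

Extending work of Grove and Ziller [GZ], Goette, Kerin and Shankar [GKS1] constructed from these data a closed 2-connected 7-manifold $M_{a,b}$ of non-negative sectional curvature. They showed that $H^4(M_{a,b})\cong\mathbb Z/n$. In [GKS2] they proved the following two theorems.

**Theorem A.** *Infinitely many of the manifolds $M_{a,b}$, with pairwise non-isomorphic cohomology, are not homotopy equivalent to an $S^3$-bundle over $S^4$.*

**Theorem B.** *Suppose $n\ne0$. Let $e_0,e_1$ be integers with $e_1a_1^2+e_0a_0=1$, and put $\rho=e_1b_1^2+e_0b_0$. Then $H^4(M_{a,b})$ is cyclic of order $|n|$, and it has a generator $\mathbf 1$ such that, up to an overall sign,*

$$\operatorname{lk}(x\mathbf 1,y\mathbf 1)=\frac{\rho\,xy}{n}\in\mathbb Q/\mathbb Z .$$

**The previous proof.** The only proof I know of is the one in [GKS2]. It writes $M_{a,b}=M_-\cup_LM_+$ as a union of two disc bundles and has three stages.

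1. It imports from [GKS1] the integral cohomology of $M_\pm$, $L$ and $M_{a,b}$, and the restriction maps $H^3(M_\pm)\to H^3(L)$. The computations there use Serre spectral sequences and classifying spaces.
2. It proves a formula for the Bockstein homomorphism by a cochain argument with coefficients in $\mathbb Z$, $\mathbb Q$ and $\mathbb Q/\mathbb Z$.
3. It combines that formula with relative cup products and a braid of exact sequences.

**What is new.** The contribution of this note is the proof. Its new step is Lemma 3, which writes down a 3-cycle in $L$ that bounds in $M_-$, and another that bounds in $M_+$. Each bounds because, up to homotopy in that piece, it factors through $\mathbb{RP}^2$. Its class in $L$ is given by the degrees of two self-maps of $S^3$. The linking form then comes from a single intersection number.

We never compute $H^3(M_\pm)$, the restriction maps or a Bockstein homomorphism, and we use no spectral sequence. From [GKS1] and [GKS2] we take only the definition of $M_{a,b}$. In particular, the isomorphism $H^4(M_{a,b})\cong\mathbb Z/n$, an input in [GKS2], is here a by-product.

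Two ingredients are classical. Lemma 1 is the usual computation of the linking form of a lens space from a Heegaard splitting; see [CFH] for its history and a modern account. The power maps in Lemma 3 are those used in the homotopy classification of lens spaces [C].

(Co)homology has integer coefficients unless stated otherwise.

## 2. The lens space computation

Let $M$ be a closed oriented 7-manifold. Represent two torsion classes in $H_3(M)$ by disjoint cycles $x$ and $y$, and choose a chain $C$ with $\partial C=Nx$ and $N\neq0$. Their linking number is

$$\operatorname{lk}(x,y)=\frac{C\cdot y}{N}\in\mathbb Q/\mathbb Z,$$

where the dot denotes the intersection number. Poincaré duality carries this form to the torsion subgroup of $H^4(M)$. Homotopy equivalences preserve it up to sign.

We use one standard property of intersection numbers. Let $W$ be a compact oriented 7-manifold and $C$ a 4-chain in $W$ whose boundary lies in $\partial W$. Let $y$ be a 3-cycle in $\partial W$, and let $y'$ be a copy of $y$ pushed into the interior along a collar. Then

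$$C\cdot y'=\pm\,(\partial C)\cdot y, \tag{2}$$

where the right side is computed in $\partial W$. This is the compatibility of Poincaré duality with the boundary map [B, Theorem VI.9.2].

**Lemma 1.** *Let $M=M_-\cup_LM_+$ be a closed oriented 7-manifold, where $M_\pm$ are compact manifolds with common boundary $L$. Suppose $H_3(L)$ is free abelian with basis $\mu,\lambda$. Suppose that, for coprime integers $\rho$ and $n\ne0$,*

$$\mu\ \text{ vanishes in } H_3(M_-),\qquad \rho\mu+n\lambda\ \text{ vanishes in } H_3(M_+).$$

*Then $\lambda$ has order $|n|$ in $H_3(M)$, and $\operatorname{lk}(\lambda,\lambda)=\pm\rho/n$. If $H_3(M,L)=0$, then $\lambda$ generates $H_3(M)$.*

*Proof.* The intersection form on $H_3(L)$ is skew-symmetric and unimodular, so $\mu\cdot\lambda=\pm1$.

Represent $\mu$ and $\lambda$ by cycles in $L$. Choose chains $C_\pm$ in $M_\pm$ with $\partial C_-=\mu$ and $\partial C_+=\rho\mu+n\lambda$. Then

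$$\partial(C_+-\rho C_-)=n\lambda .$$

Push $\lambda$ into the interior of $M_-$ to get a cycle $\lambda'$. It is disjoint from $C_+$, and $C_-\cdot\lambda'=\pm\mu\cdot\lambda=\pm1$ by (2). Therefore

$$\operatorname{lk}(\lambda,\lambda)=\frac{(C_+-\rho C_-)\cdot\lambda'}{n}=\pm\frac{\rho}{n}.$$

Since $n\lambda=0$ in $H_3(M)$ and $\rho/n$ has order $|n|$ in $\mathbb Q/\mathbb Z$, the order of $\lambda$ is exactly $|n|$. If $H_3(M,L)=0$, then $H_3(L)\to H_3(M)$ is onto. It kills $\mu$, so $\lambda$ generates. ∎

## 3. The manifolds

Regard $S^3$ as the group of unit quaternions, and embed $Q=\{\pm1,\pm i,\pm j,\pm k\}$ diagonally in $G=S^3\times S^3\times S^3$. Consider the circles

$$T_-=\{(e^{ia_1\theta},e^{ia_2\theta},e^{ia_3\theta})\},\qquad T_+=\{(e^{jb_1\theta},e^{jb_2\theta},e^{jb_3\theta})\}.$$

Taking $\theta=\pi/2$ shows that $i\in T_-$ and $j\in T_+$. Hence the two-component groups

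$$K_-=T_-\cup T_-\,j,\qquad K_+=T_+\cup T_+\,i$$

contain $Q$, and $K_\pm/Q$ are circles. By definition [GKS1], $M_{a,b}$ is the quotient of

$$(G\times_{K_-}D^2)\cup_{G/Q}(G\times_{K_+}D^2),\qquad \partial D^2=K_\pm/Q,$$

by the left action of $\Delta=\{(1,g,g):g\in S^3\}$.

The map $(g_1,g_2,g_3)\mapsto(g_1,g_3^{-1}g_2)$ identifies $\Delta\backslash G$ with $X=S^3\times S^3$. The right action of $G$ becomes

$$(x,y)\cdot(u_1,u_2,u_3)=(xu_1,\ u_3^{-1}yu_2). \tag{3}$$

The group $K_-$ acts freely on $X$. Indeed, if $u\in K_-$ fixes a point, then $u_1=1$ and $u_2$ is conjugate to $u_3$. So $u\in T_-$, with $e^{ia_1\theta}=1$ and $e^{i(a_2\pm a_3)\theta}=1$ for one of the signs, and (1) gives $u=1$. The same argument applies to $K_+$.

Thus $M=M_{a,b}$ has the following description. Put

$$L=X/Q,\qquad B_\pm=X/K_\pm .$$

Then $M=M_-\cup_LM_+$, where $M_\pm\to B_\pm$ is the disc bundle whose boundary is the circle bundle $L\to B_\pm$.

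**Lemma 2.** *$M$ is simply connected, hence orientable, and $H_3(M,L)=0$.*

*Proof.* Since $X$ is simply connected, $\pi_1(L)=Q$ and $\pi_1(B_\pm)=K_\pm/T_\pm=\mathbb Z/2$. The maps $\pi_1(L)\to\pi_1(B_\pm)$ are onto. One kills $i$ and the other kills $j$, so $\pi_1(M)=1$ by van Kampen's theorem.

For $t\in T_-$ we have $jtQ=t^{-1}Q$, so $j$ reverses the orientation of the fibre $K_-/Q$. Likewise $i$ reverses that of $K_+/Q$. Excision and the Thom isomorphism therefore give

$$H_3(M,L)\cong H_1(B_-;\mathbb Z^w)\oplus H_1(B_+;\mathbb Z^w),$$

where the generator of $\pi_1=\mathbb Z/2$ acts on the local coefficients $\mathbb Z^w$ by $-1$.

First homology with local coefficients depends only on the fundamental group and the module. So each summand equals $H_1(\mathbb{RP}^2;\mathbb Z^w)$, which is $H^1(\mathbb{RP}^2)=0$ by Poincaré duality. ∎

## 4. The two meridians

By (3), an element $q\in Q$ acts on $X$ by $(x,y)\mapsto(xq,q^{-1}yq)$. Hence $(x,y)\mapsto(xQ,\,xyx^{-1})$ induces a diffeomorphism

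$$L\cong S^3/Q\times S^3 .$$

By the Künneth formula, $H_3(L)$ is free abelian on the classes $s$ and $f$ of the first and second factors. The covering $\pi\colon X\to L$ sends $(x,1)$ to $(xQ,1)$ and $(1,y)$ to $(Q,y)$. With the induced orientations,

$$\pi_*[S^3\times1]=8s,\qquad \pi_*[1\times S^3]=f. \tag{4}$$

**Lemma 3.** *The class $\mu_-=a_1^2s+a_0f$ vanishes in $H_3(M_-)$, and the class $\mu_+=b_1^2s+b_0f$ vanishes in $H_3(M_+)$.*

*Proof.* For an integer $m\equiv1$ mod $4$, define $p_m\colon\mathbb C\to\mathbb C$ by $p_m(te^{i\alpha})=te^{im\alpha}$ for $t\ge0$. Define a continuous map

$$\phi_m\colon S^3\to S^3,\qquad \phi_m(z+jw)=p_m(z)+j\,p_m(w)\qquad(z,w\in\mathbb C).$$

It is the join of two circle maps of degree $m$, so it has degree $m^2$.

We have $(z+jw)j=-\bar w+j\bar z$, and $p_m$ commutes with conjugation and negation. This gives the second of the following identities; the first is immediate.

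$$\phi_m(xe^{i\theta})=\phi_m(x)\,e^{im\theta},\qquad \phi_m(xj)=\phi_m(x)\,j. \tag{5}$$

Taking $\theta=\pi/2$ also gives $\phi_m(xi)=\phi_m(x)\,i$.

Now define

$$\Phi\colon S^3\to X,\qquad \Phi(x)=\bigl(\phi_{a_1}(x),\ \phi_{a_3}(x)^{-1}\phi_{a_2}(x)\bigr).$$

By (3) and (5), $\Phi$ is $Q$-equivariant. It also maps each orbit of the right action of $\mathrm{Pin}(2)=\{e^{i\theta}\}\cup\{e^{i\theta}j\}$ into an orbit of $K_-$. So it induces a commutative square

$$
\begin{array}{ccc}
S^3/Q & \xrightarrow{\ \ \bar\Phi\ \ } & L\\
\downarrow & & \downarrow\\
\mathbb{RP}^2=S^3/\mathrm{Pin}(2) & \longrightarrow & B_- .
\end{array}
$$

Since $H_3(\mathbb{RP}^2)=0$, the class $\bar\Phi_*[S^3/Q]$ vanishes in $H_3(B_-)\cong H_3(M_-)$.

It remains to identify this class. Degrees add under pointwise multiplication of maps $S^3\to S^3$. So the two components of $\Phi$ have degrees $a_1^2$ and $a_2^2-a_3^2=8a_0$. The covering $S^3\to S^3/Q$ has degree $8$, so (4) gives

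$$8\,\bar\Phi_*[S^3/Q]=\pi_*\Phi_*[S^3]=8a_1^2s+8a_0f .$$

As $H_3(L)$ is torsion-free, $\bar\Phi_*[S^3/Q]=\mu_-$.

For $\mu_+$, let $\sigma$ be conjugation by $(i+j)/\sqrt2$, an automorphism of $S^3$ that exchanges $i$ and $j$. The maps $\sigma\phi_m\sigma^{-1}$ have degree $m^2$ and satisfy (5) with $i$ and $j$ exchanged. Repeat the argument with these maps, and with $b$ and $K_+$ in place of $a$ and $K_-$. ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** Put $\lambda=-e_0s+e_1f$. Since $e_1a_1^2+e_0a_0=1$, the classes $\mu_-,\lambda$ form a basis of $H_3(L)$, of determinant $1$ with respect to $s,f$. Cramer's rule gives

$$\mu_+=\det(\mu_+,\lambda)\,\mu_-+\det(\mu_-,\mu_+)\,\lambda=\rho\,\mu_-+n\,\lambda. \tag{6}$$

The class $\mu_+$ is primitive because $\gcd(b_1^2,b_0)=1$. Hence $\gcd(\rho,n)=1$.

By Lemmas 2 and 3, all the hypotheses of Lemma 1 hold. So $H_3(M)$ is cyclic of order $|n|$, it is generated by $\lambda$, and $\operatorname{lk}(\lambda,\lambda)=\pm\rho/n$. Take $\mathbf 1$ to be the Poincaré dual of $\lambda$. ∎

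For Theorem A we need a well-known fact (see [KS, §1]), which also follows from Lemma 1.

**Lemma 4.** *Let $E$ be an $S^3$-bundle over $S^4$ with $H_3(E)$ finite of order $N$. Then $H_3(E)$ has a generator with self-linking number $\pm1/N$.*

*Proof.* Let $E_\pm\cong D^4\times S^3$ be the parts of $E$ over the two hemispheres, and $E_0\cong S^3\times S^3$ the part over the equator. Then $H_3(E,E_0)=0$ by excision.

Sections over the hemispheres, restricted to the equator, give classes $\nu_\pm\in H_3(E_0)$ that vanish in $H_3(E_\pm)$. The class $\nu_-$ and the fibre class $\lambda$ form a basis of $H_3(E_0)$. Both $\nu_\pm$ project to the fundamental class of the equator, so $\nu_+=\nu_-+m\lambda$ for some integer $m$.

If $m=0$, the Mayer–Vietoris map $H_3(E_0)\to H_3(E_-)\oplus H_3(E_+)\cong\mathbb Z^2$ has rank at most one, and $H_3(E)$ is infinite. So $m\neq0$, and Lemma 1 applies with $(\rho,n)=(1,m)$. ∎

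**Proof of Theorem A.** For a positive integer $r\equiv5$ mod $20$, take

$$a=(r,-3,1),\qquad b=(r,5,-3).$$

All entries are $1$ mod $4$. The numbers $a_2\pm a_3$ and $b_2\pm b_3$ are $-2,-4,2,8$, so (1) holds.

Here $a_0=1$, $b_0=2$ and $n=r^2$. The choice $e_0=1$, $e_1=0$ gives $\rho=2$. By Theorem B, $H^4(M_{a,b})\cong\mathbb Z/r^2$, with linking form $\pm2xy/r^2$.

If $M_{a,b}$ were homotopy equivalent to an $S^3$-bundle over $S^4$, Lemma 4 would give an integer $x$ with $2x^2\equiv\pm1$ mod $r^2$. This is impossible, because $5$ divides $r$ and $2x^2\equiv0,2$ or $3$ mod $5$. Different values of $r$ give groups $H^4$ of different orders. ∎

## 6. Which parameters give a standard form

This section is not needed for Theorems A and B. Call a linking form on $\mathbb Z/n$ *standard up to sign* if some generator has self-linking number $\pm1/n$. Kitchloo and Shankar [KS, Corollary 2] proved that a closed smooth 2-connected 7-manifold with finite cyclic $H^4$ is homotopy equivalent to an $S^3$-bundle over $S^4$ exactly when its linking form is standard up to sign.

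In [GKS2], Lemma 4.1 gives a sufficient condition on $a,b$ for the form to be standard up to sign, and Theorem 4.3 gives a sufficient condition for it not to be. Both are special cases of the following criterion.

**Corollary.** *Suppose $n\ne0$. Let $d=\gcd(a_1,b_1)$, and let $n'$ be the largest divisor of $|n|$ prime to $d$. The linking form of $M_{a,b}$ is standard up to sign if and only if there is $\varepsilon\in\{1,-1\}$ such that $\varepsilon$ is a square mod $n'$ and $\varepsilon a_0b_0$ is a square modulo every prime dividing $d$.*

*Proof.* The integer $\rho$ is a unit mod $n$. By Theorem B, the form is standard up to sign exactly when $\varepsilon\rho$ is a square mod $n$ for some $\varepsilon=\pm1$. Comparing coefficients in (6) gives

$$\rho a_1^2\equiv b_1^2,\qquad \rho a_0\equiv b_0\pmod n .$$

By the first congruence, a prime factor of $n$ divides $a_1$ if and only if it divides $b_1$. So $a_1$ and $b_1$ are units mod $n'$, and $\rho$ is the square of a unit mod $n'$. Thus $\varepsilon\rho$ is a square mod $n'$ exactly when $\varepsilon$ is.

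Since $d^2$ divides $n$, the other prime factors of $n$ are exactly the primes $p$ dividing $d$. Such a prime is odd and does not divide $a_0$. So the unit $\varepsilon\rho$ is a square modulo a positive power of $p$ exactly when $\varepsilon\rho a_0^2\equiv\varepsilon a_0b_0$ is a square mod $p$. The Chinese remainder theorem completes the proof. ∎

## References

[B] G. E. Bredon, *Topology and Geometry*, Graduate Texts in Mathematics 139, Springer, 1993.

[C] M. M. Cohen, *A Course in Simple-Homotopy Theory*, Graduate Texts in Mathematics 10, Springer, 1973.

[CFH] A. Conway, S. Friedl and G. Herrmann, *Linking forms revisited*, arXiv:1708.03754.

[GKS1] S. Goette, M. Kerin and K. Shankar, *Highly connected 7-manifolds and non-negative sectional curvature*, Ann. of Math. (2) 191 (2020), 829–892.

[GKS2] S. Goette, M. Kerin and K. Shankar, *Highly connected 7-manifolds, the linking form and non-negative curvature*, arXiv:2003.04907.

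[GZ] K. Grove and W. Ziller, *Curvature and symmetry of Milnor spheres*, Ann. of Math. (2) 152 (2000), 331–367.

[KS] N. Kitchloo and K. Shankar, *On complexes equivalent to $S^3$-bundles over $S^4$*, Int. Math. Res. Not. 2001, no. 8, 381–394; arXiv:math/0004013.
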